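\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\newcommand{\one}{\mathbf 1}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fpsl}{\mathfrak{psl}}
\newcommand{\fpgl}{\mathfrak{pgl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\slbar}{\overline{\mathfrak{sl}}}

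\title{A short proof of the classification of simple algebras in the Deligne category $\Rep(S_t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Harman--Kalinov classification of simple associative and Lie algebras in $\Rep(S_t)$, for every $t\notin\mathbb Z_{\ge0}$. It does not use the classification of simple modular Lie algebras.
\end{abstract}

\tableofcontents

\section*{Introduction}

Deligne's categories $\Rep(S_t)$ extend the representation theory of the symmetric groups to complex values of $t$ \cite{Del}. As part of his program of representation theory in complex rank \cite{Et1}, Etingof asked for a description of the simple algebras in these categories.

Sciarappa answered the question for commutative algebras and transcendental $t$ \cite{Sci}. Harman reached algebraic $t$ by realizing $\Rep(S_t)$ inside an ultraproduct of categories of modular representations \cite{Har}. Harman and Kalinov then settled the associative and Lie cases for all $t\notin\mathbb Z_{\ge0}$ \cite{HK}. In both cases a simple algebra is induced from $S_{t-j}\times H$ for some $H\subset S_j$. The inducing algebra is $V\otimes V^*$ in the associative case. In the Lie case it is exceptional, or one of $\fsl(V)$, $\fpsl(V)$, $\fso(V)$, $\fsp(V)$.

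Their proof, the only one we know of, presents an algebra as a sequence of algebras with an action of $S_N$, lists the possible terms, and discards those which grow too fast. It draws on four outside results:
\begin{itemize}
\item the description of the subgroups of small index in $S_N$;
\item the description of the irreducible representations of $S_N$ of small dimension;
\item the Kleshchev--Tiep lower bounds for projective representations;
\item the Block--Wilson--Strade--Premet classification of simple Lie algebras in characteristic $p>5$, with the automorphism groups of the algebras of Cartan type.
\end{itemize}

\medskip

In this paper we prove both classification theorems, with their uniqueness statements, without any of these four results. We keep the ultraproduct realization. Our other inputs are textbook facts about Young diagrams, matrix algebras and reductive groups. The deepest is the classification of simple algebraic groups by Dynkin diagrams; some input of this kind is needed, since the theorem on Lie algebras contains the Killing--Cartan classification.

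\medskip

Section 1 fixes the setting. Section 2 proves that a semisimple associative algebra has a primitive idempotent fixed by $S_{N-k}$, with $k$ independent of $N$ (Lemma \ref{idem}). This one lemma takes the place of the first three results above, and in section 3 it yields the associative classification (Theorem \ref{assoc}). The strategy of shrinking an algebra by restricting to smaller subgroups is also used by Etingof and Snowden, for commutative algebras in the Delannoy category \cite{ES}.

\medskip

Section 4 treats Lie algebras. The main observation is that for \emph{any} algebra in $\Rep(S_t)$, every derivation of the terms is tangent to their automorphism group (Proposition \ref{smooth}). The reason is that the derivations are spanned by those with a minimal polynomial of bounded degree. We integrate these by the method that Herpel and Stewart use for normalizers in groups of bounded rank \cite{HeS}. A simple Lie algebra therefore comes from a simple algebraic group, and Theorem \ref{lie} follows without the algebras of Cartan type ever appearing.

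\section{Deligne category $\Rep(S_t)$.}

\subsection{Notations and definitions.}

Throughout, $t\in\mathbb C\setminus\mathbb Z_{\ge0}$, and vector spaces are finite-dimensional. In the subgroup $S_{N-k}\times S_k\subset S_N$, the first factor permutes the first $N-k$ letters.

\begin{defn}
An \emph{algebra} is an object $A$ with a morphism $A\otimes A\to A$; no identities are assumed. It is \emph{simple} if this morphism is non-zero and the only two-sided ideals are $0$ and $A$.
\end{defn}

\begin{defn}
Let $V$ be a non-zero object of a rigid symmetric tensor category. The Lie algebra $\fsl(V)$ is the kernel of the trace $V\otimes V^*\to\one$. If $V$ has categorical dimension $\dim V=0$, then $\fsl(V)$ contains the scalars $\one$, and $\fpsl(V)=\fsl(V)/\one$. If $V$ has a non-degenerate symmetric or skew-symmetric form, the skew-adjoint part of $V\otimes V^*$ is called $\fso(V)$ or $\fsp(V)$ respectively.
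\end{defn}

For a vector space $V$ over a field $K$, we write $\dim_K V$ for its dimension as an integer, and $\slbar(V)$ for the image of $\fsl(V)$ in $\fpgl(V)$. Thus $\slbar(V)$ is $\fpsl(V)$ if $\dim_KV$ vanishes in $K$, and $\fsl(V)$ otherwise.

\subsection{$\Rep(S_t)$ as a category of sequences.}

Fix a non-principal ultrafilter $\mathcal F$ on $\mathbb N$; ``almost all $n$'' means all $n$ in some member of $\mathcal F$. We choose algebraically closed fields $K_n$, integers $t_n\to\infty$ with $t_n!\ne0$ in $K_n$, and an isomorphism $\prod_{\mathcal F}K_n\simeq\mathbb C$ taking $(t_n)$ to $t$, as follows.

For transcendental $t$ take $K_n=\overline{\mathbb Q}$ and $t_n=n$. For algebraic $t$, the minimal polynomial $q\in\mathbb Z[x]$ has a root modulo infinitely many primes $p_1<p_2<\cdots$ (see the proof of \cite[Proposition 2.2]{Har}). Take $K_n=\overline{\mathbb F}_{p_n}$ and a root $0\le t_n<p_n$. Then $t_n\to\infty$, because $q$ has no root in $\mathbb Z_{\ge0}$. In both cases $\prod_{\mathcal F}K_n$ is an algebraically closed field of characteristic $0$ and cardinality continuum, in which $(t_n)$ satisfies the same equations over $\mathbb Q$ as $t$. So the isomorphism exists.

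\begin{defn}
Let $P_n=K_n^{t_n}$ be the permutation module. A sequence $X=(X_n)$ of $K_n[S_{t_n}]$-modules is \emph{bounded} if there are $r$ and $m$ such that $X_n$ embeds in $(P_n^{\otimes r})^{\oplus m}$ for almost all $n$.
\end{defn}

All these modules are semisimple, $P_n$ is self-dual, and $P_n^{\otimes r}$ embeds in $P_n^{\otimes (r+1)}$. Hence the bounded sequences are exactly those obtained from $(P_n)$ by direct sums, tensor products, duals and direct summands, and they are closed under subquotients.

\begin{thm}[Deligne, Harman; {\cite[Theorem 1.1(a) and the remark after it]{Har}}]
As a $\mathbb C$-linear symmetric tensor category, $\Rep(S_t)$ is equivalent to the category of bounded sequences, with the termwise tensor product and with $\Hom(X,Y)=\prod_{\mathcal F}\Hom_{S_{t_n}}(X_n,Y_n)$.
\end{thm}

The data $(K_n,t_n-k)$ realize $\Rep(S_{t-k})$ in the same way, so everything we prove for $t$ also applies to $t-k$.

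\medskip

\textbf{Convention.} We drop the index $n$, writing $K$, $N$, $P$, $X$ for $K_n$, $t_n$, $P_n$, $X_n$, and we speak of bounded $S_N$-modules. Statements about them are meant for almost all $n$, and limits are taken along $\mathcal F$. The integers $c,d,j,k,l,m,r$ do not depend on $n$. Since $\mathcal F$ is an ultrafilter, a choice from a fixed finite set may be assumed not to depend on $n$ either.

\medskip

Subobjects of $X$ are just sequences of submodules. So a simple algebra in $\Rep(S_t)$ is a bounded $S_N$-module with a non-zero equivariant multiplication and no non-trivial \emph{$S_N$-stable} ideals. It is associative or Lie exactly when almost all its terms are.

\begin{defn}
An algebra in $\Rep(S_t)$ is \emph{absolutely simple} if almost all its terms are simple $K$-algebras, the group action being forgotten.
\end{defn}

\subsection{Restriction and induction.}\label{resind}

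The restriction of $P$ to $S_{N-k}$ is the sum of the permutation module and $k$ trivial modules. So restriction preserves boundedness, and any bounded $S_{N-k}$-module $Y$ embeds in the restriction of a bounded $S_N$-module $X$. Then
$$
\Ind_{S_{N-k}}^{S_N}Y\subset X\otimes K[S_N/S_{N-k}]\subset X\otimes P^{\otimes k},
$$
so induction preserves boundedness too. A module embeds in the induction of its restriction, and therefore \emph{an $S_N$-module is bounded as soon as its restriction to $S_{N-k}$ is}.

Let $H\subset S_j$ act by automorphisms on an algebra $B$ in $\Rep(S_{t-j})$. The induced algebra $\Ind_{S_{t-j}\times H}^{S_t}(B)$ is given termwise by the equivariant functions $\Fun_{S_{N-j}\times H}(S_N,B)$ with the pointwise product. It is bounded, being contained in $\Ind_{S_{N-j}}^{S_N}B$. By Frobenius reciprocity this construction is right adjoint to restriction, so it is the induction used in \cite{HK}. As a $K$-algebra it is a direct sum of copies of $B$ permuted transitively by $S_N$. We identify $B$ with the copy supported on $S_{N-j}\times H$.

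\begin{defn}
Two such triples $(j,H,B)$ and $(j',H',B')$ are \emph{conjugate} if $j=j'$ and there are $w\in S_j$ and an isomorphism $\phi:B\to B'$ of algebras in $\Rep(S_{t-j})$ such that $H'=wHw^{-1}$ and $\phi\circ h=(whw^{-1})\circ\phi$ for all $h\in H$.
\end{defn}

\section{Technical results on bounded modules.}

\subsection{Invariants and growth.}

Since $N!\neq0$ in $K$, the irreducible $S_N$-modules, their dimensions and their branching rules are as in characteristic $0$; see \cite{Jam}.

\begin{lemma}\label{growth}
Let $X$ be a non-zero bounded $S_N$-module.

\textbf{a)} For each $k$, the dimension of $X^{S_{N-k}}$ is bounded independently of $n$. For all large enough $k$, this subspace generates $X$.

\textbf{b)} There are integers $d\ge0$ and $c\ge1$ with $\dim_KX\sim cN^d/d!$. If $d=0$, then $S_N$ acts trivially on $X$.

\textbf{c)} The $(-1)$-eigenspace of a transposition on $X$ has dimension $o(\dim_KX)$.
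\end{lemma}

\begin{proof}
\textbf{a)} Both claims pass to direct sums and summands, so let $X=P^{\otimes r}$. The group $S_{N-k}$ has at most $(k+r)^r$ orbits on the basis tensors. Each $S_N$-orbit contains a tensor involving only the last $r$ letters, and this tensor is fixed by $S_{N-k}$ for $k\ge r$.

\textbf{b)} By a), applied to $\End(X)=X\otimes X^*$ with $k=0$, the length of $X$ is bounded. By a) again, there is $k$ such that every irreducible summand of $X$ has a non-zero $S_{N-k}$-invariant vector. By the branching rule, its diagram is $(N-|\lambda|,\lambda_1,\lambda_2,\dots)$ with $|\lambda|\le k$. So the list of these $\lambda$, with multiplicities, may be assumed independent of $n$. By the hook length formula such a summand has dimension $\sim f^\lambda N^{|\lambda|}/|\lambda|!$, where $f^\lambda$ is the number of standard tableaux of shape $\lambda$. The claim follows with $d=\max|\lambda|$.

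\textbf{c)} By Pieri's rule, the $(-1)$-eigenspace of $(N-1\ \,N)$ on the summand labelled by $\lambda$ is the sum of the irreducible $S_{N-2}$-modules obtained by deleting two boxes in different rows. One of the two lies below the first row, so the eigenspace has dimension $O(N^{|\lambda|-1})$.
\end{proof}

We call $(d,c)$ the \emph{size} of $X$. It does not change on restriction to $S_{N-k}$. We order sizes lexicographically, which is a well-ordering.

\subsection{An invariant idempotent.}

\begin{lemma}\label{idem}
Let $B$ be a non-zero semisimple associative $K$-algebra on which $S_N$ acts by automorphisms, and suppose that $B$ is bounded. Then for some $k$ there is a non-zero idempotent $e\in B^{S_{N-k}}$ with $eBe=Ke$.
\end{lemma}

\begin{proof}
Consider all pairs $(k,e)$ in which $e=(e_n)$ is a non-zero idempotent fixed by $S_{N-k}$; one such pair is $(0,1)$. For each of them $eBe$ is a bounded $S_{N-k}$-module. Choose a pair for which its size is least.

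Let $l\ge k$ and $R=(eBe)^{S_{N-l}}$. Suppose $R$ has an idempotent $f\ne0,e$. Then
$$
fBf\oplus(e-f)B(e-f)\subset eBe,
$$
so one of the two summands has smaller size than $eBe$, a contradiction. Thus $0$ and $e$ are the only idempotents of $R$.

Let $0\ne x\in R$. As $B$ is semisimple, $xyx=x$ for some $y\in B$. Replacing $y$ by $eye$ and averaging over $S_{N-l}$, we may take $y\in R$. Then $xy$ is a non-zero idempotent of $R$, so $xy=e$. Hence $R$ is a finite-dimensional division algebra over $K$, that is, $R=Ke$.

By Lemma \ref{growth}a), for large $l$ the space $R$ generates the $S_{N-k}$-module $eBe$. Since $S_{N-k}$ fixes $e$, we get $eBe=Ke$.
\end{proof}

\subsection{Reduction to absolutely simple algebras.}

The decomposition into minimal ideals used below is classical; see \cite{Et2} for a general version. The description of the stabilizer parallels that of the open subgroups of the infinite symmetric group \cite[Proposition 14.1]{HaS}.

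\begin{prop}\label{reduce}
Up to isomorphism, the simple algebras in $\Rep(S_t)$ are exactly the algebras $\Ind_{S_{t-j}\times H}^{S_t}(B)$, where $j\ge0$, $H\subset S_j$, and $B$ is an absolutely simple algebra in $\Rep(S_{t-j})$ with an action of $H$. Two such triples give isomorphic algebras if and only if they are conjugate.
\end{prop}

\begin{proof}
In a direct sum of simple $K$-algebras $B_i$, every ideal $I$ is a sum of some of the $B_i$. Indeed, $B_i$ has zero two-sided annihilator, so if $I$ projects non-trivially to $B_i$, then $0\ne IB_i+B_iI\subset I\cap B_i$ and hence $B_i\subset I$. In particular the induced algebras in the statement are simple.

Conversely, let $A$ be simple in $\Rep(S_t)$, and take a minimal ideal of the $K$-algebra $A$. Its translates under $S_N$ are minimal ideals with sum $A$, so $A$ is the direct sum of some of them, say the $B_i$. They are isomorphic to each other, distinct ones multiply to zero, and $A^2\ne0$; so they are simple algebras. By the previous paragraph they are all the minimal ideals of $A$, and so $S_N$ permutes them transitively.

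The projections onto the $B_i$ span an $S_N$-stable commutative semisimple subalgebra of $\End(A)$, which is bounded. By Lemma \ref{idem}, one of these projections is fixed by some $S_{N-k}$. Let $B$ be the corresponding ideal and $\Gamma\supset S_{N-k}$ its stabilizer, so that $A=\Ind_\Gamma^{S_N}B$.

For two letters write $a\sim b$ if $a=b$ or $(a\ b)\in\Gamma$. This is a $\Gamma$-invariant equivalence relation. The class $\Omega$ containing $1,\dots,N-k$ is the only one with more than $N/2$ elements, so $\Gamma$ preserves it. Also $\Gamma\supset\Sym(\Omega)$. After translating $B$, we therefore have $\Gamma=S_{N-j}\times H$ with $j\le k$ and $H\subset S_j$. There are finitely many such pairs $(j,H)$, so we may assume that the pair is independent of $n$. Finally, $B\subset A$ is a bounded $S_{N-j}$-module. So $A$ has the required form.

Conjugate triples clearly give isomorphic algebras. Conversely, let $\psi$ be an isomorphism between the algebras induced from $(j,H,B)$ and $(j',H',B')$. It preserves minimal ideals, so $g\psi(B)=B'$ for some $g\in S_N$. Then $g$ conjugates $S_{N-j}\times H$ to $S_{N-j'}\times H'$. Comparing the largest orbits of these groups gives $j=j'$ and $g\in S_{N-j}\times S_j$. As $S_{N-j}$ preserves $B'$, we may take $g=w\in S_j$, and $w$ may be assumed independent of $n$. Then $w$ and $\phi=w\psi|_B$ show that the triples are conjugate.
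\end{proof}

Note that the induced algebra is associative or Lie exactly when $B$ is.

\section{Classification of simple associative algebras in $\Rep(S_t)$.}

\subsection{Actions on matrix algebras.}

\begin{prop}\label{lift}
Let $V\ne0$ be a vector space over $K$. Suppose that $S_N$ acts on $\End(V)$ by algebra automorphisms and that $\End(V)$ is bounded. Then the action is conjugation by a linear representation of $S_N$ on $V$, and this representation is bounded.
\end{prop}

\begin{proof}
Put $B=\End(V)$. Say that $u\in B^\times$ \emph{lifts} $s\in S_N$ if $s(b)=ubu^{-1}$ for all $b\in B$. A lift is unique up to a scalar, and if $u$ lifts $s$, then $g(u)$ lifts $gsg^{-1}$.

Lemma \ref{idem} gives an idempotent $e$ of rank one fixed by some $S_{N-k}$. Identify the $B$-module $V$ with $Be\subset B$. This makes $V$ a bounded $S_{N-k}$-module, say through $\rho:S_{N-k}\to B^\times$. Since $g(bv)=g(b)g(v)$, the element $\rho(g)$ lifts $g$.

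We extend $\rho$ to $S_N$ by lifting transpositions, as in Schur's theory of projective representations. Let $s=(1\ 2)$ and $u=\rho(s)$. The centralizer $\langle s\rangle\times\Sym\{3,\dots,N\}$ of $s$ acts on the line $Ku$ by a character. Since $\rho$ is a homomorphism, this character is trivial on $s$ and on $(3\ 4)$. Their conjugates generate the centralizer, so the character is trivial. Thus the rule
$$
u_{gsg^{-1}}=g(u)\qquad(g\in S_N)
$$
assigns a well-defined lift $u_\tau$ to each transposition $\tau$. We have $g(u_\tau)=u_{g\tau g^{-1}}$, and $u_\tau=\rho(\tau)$ for $\tau\in S_{N-k}$.

A Coxeter relation involves at most four letters, so some $g\in S_N$ moves it into $S_{N-k}$, where the $u_\tau$ satisfy it. Hence the $u_\tau$ satisfy all the Coxeter relations. They define a representation of $S_N$ on $V$ which lifts the given action and extends $\rho$. It is bounded by section \ref{resind}, since $\rho$ is.
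\end{proof}

\subsection{Classification.}

\begin{thm}[Harman--Kalinov]\label{assoc}
Up to isomorphism, the simple associative algebras in $\Rep(S_t)$ are exactly the algebras
$$
\Ind_{S_{t-j}\times H}^{S_t}(V\otimes V^*),
$$
where $j\ge0$, $V$ is a non-zero object of $\Rep(S_{t-j})$, and $H\subset S_j$ acts on $V\otimes V^*$ by algebra automorphisms. The algebra determines the triple $(j,H,V\otimes V^*)$, including the action of $H$, up to conjugacy.
\end{thm}

\begin{proof}
By Wedderburn's theorem, the simple associative $K$-algebras are the matrix algebras. So by Proposition \ref{lift} the absolutely simple associative algebras in $\Rep(S_{t-j})$ are exactly the $V\otimes V^*$ with $V\ne0$. Now apply Proposition \ref{reduce}.
\end{proof}

\begin{rem}
An isomorphism of algebras $V\otimes V^*\to W\otimes W^*$ is termwise conjugation by some $u:V\to W$, unique up to a scalar. The line $Ku$ is a submodule of $W\otimes V^*$, and it is trivial by Lemma \ref{growth}b). So $u$ is an isomorphism in $\Rep(S_{t-j})$. Hence $V$ itself is determined by the algebra, and an action of $H$ on $V\otimes V^*$ is the same as a projective action on $V$.
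\end{rem}

\section{Classification of simple Lie algebras in $\Rep(S_t)$.}

\subsection{Integrating derivations.}

For a $K$-algebra $A$, we regard $\Aut(A)$ as a closed subvariety of $GL(A)$, with its reduced structure. Its Lie algebra is contained in $\Der(A)$, and in positive characteristic it can be smaller.

The next lemma is about a single algebra over a single field. Its proof uses two standard devices, truncated exponentials and the lifting of linear relations among weights to $\mathbb Z$; compare \cite[Sections 4 and 6]{HeS}. What matters for us is that the bound does not involve $\dim_KA$.

\begin{lemma}\label{integrate}
For every $m$ there is a number $p(m)$ with the following property. Let $K$ be algebraically closed, of characteristic $0$ or greater than $p(m)$. If a derivation $\delta$ of a $K$-algebra $A$ has minimal polynomial of degree at most $m$, then $\delta\in\Lie\Aut(A)$.
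\end{lemma}

\begin{proof}
Let $A=\bigoplus_{\alpha\in\Lambda}A_\alpha$ be the decomposition into generalized eigenspaces of $\delta$, so that $|\Lambda|\le m$. The Leibniz rule gives $A_\alpha A_\beta\subset A_{\alpha+\beta}$, where $A_\gamma=0$ for $\gamma\notin\Lambda$. So the operator $\sigma$ acting by $\alpha$ on $A_\alpha$ is a derivation, and $\nu=\delta-\sigma$ is a derivation with $\nu^m=0$. We treat $\nu$ and $\sigma$ separately.

Take $p(m)\ge2m$, and put $E(z)=\sum_{i<m}z^i\nu^i/i!$ for $z\in K$. By the Leibniz rule,
$$
E(z)x\cdot E(z)y=\sum_{i\le2m-2}\frac{z^i}{i!}\,\nu^i(xy)=E(z)(xy).
$$
So the unipotent operators $E(z)$ form a curve in $\Aut(A)$, with tangent vector $\nu$ at the identity.

Next consider the following linear system in unknowns $x_\alpha$, $\alpha\in\Lambda$:
$$
x_\alpha+x_\beta=x_{\alpha+\beta}\qquad\text{whenever }\alpha,\ \beta,\ \alpha+\beta\in\Lambda .
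$$
It has integer coefficients, and up to renaming the unknowns there are only finitely many such systems for a given $m$. So we can take $p(m)$ so large that each of them has the same rank over $K$ as over $\mathbb Q$. The integer solutions form a direct summand of $\mathbb Z^\Lambda$, and so they span the space of solutions over $K$.

An integer solution $(x_\alpha)$ defines a homomorphism $\mathbb G_m\to\Aut(A)$, with $z$ acting on $A_\alpha$ by $z^{x_\alpha}$. Its tangent vector acts on $A_\alpha$ by $x_\alpha$. Since $x_\alpha=\alpha$ is a solution over $K$, the operator $\sigma$ is a linear combination of these tangent vectors.
\end{proof}

\begin{prop}\label{smooth}
For any algebra $A$ in $\Rep(S_t)$, we have $\Lie\Aut(A_n)=\Der(A_n)$ for almost all $n$.
\end{prop}

\begin{proof}
The $S_N$-module $\Der(A)\subset\End(A)$ is bounded. By Lemma \ref{growth}a), for some $k$ it is spanned by the conjugates of derivations lying in $\End(A)^{S_{N-k}}$. By the same lemma, the associative algebra $\End(A)^{S_{N-k}}$ has dimension at most some $m$ independent of $n$. Its elements, and their conjugates, therefore have minimal polynomials of degree at most $m$. The characteristic of $K$ is $0$ or greater than $N$, and $N\to\infty$, so Lemma \ref{integrate} applies to all these derivations.
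\end{proof}

\subsection{Absolutely simple Lie algebras.}

We recall the standard facts that we need. Parts a)--c) belong to Chevalley's theory of reductive groups; see \cite{Hum}, in particular \S\S27 and 32. For d) see \cite[\S2]{Ste}. The bound $248$ serves only to exclude the exceptional groups and $D_4$.

\begin{thm}\label{groups}
Let $K$ be algebraically closed, of characteristic $0$ or greater than $3$.

\textbf{a)} A connected linear algebraic group with a faithful irreducible representation is reductive. If the roots of a connected reductive group generate the character lattice of a maximal torus, then it is a direct product of simple adjoint groups.

\textbf{b)} A simple adjoint group of dimension greater than $248$ is $PGL(V)$, $PSO(V)$ or $PSp(V)$. Its Lie algebra is $\fpgl(V)$, $\fso(V)$ or $\fsp(V)$ respectively.

\textbf{c)} Consider the groups in b). An automorphism of $PSO(V)$ or $PSp(V)$ is conjugation by an isometry of $V$. An automorphism of $PGL(V)$ is either inner, or acts on $\fpgl(V)$ by $x\mapsto-x^\dagger$, where $\dagger$ is the adjoint for a non-degenerate bilinear form on $V$.

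\textbf{d)} For $\dim_KV\ge5$ the Lie algebras $\slbar(V)$, $\fso(V)$ and $\fsp(V)$ are simple.
\end{thm}

Given Proposition \ref{smooth}, the usual argument from characteristic $0$ now attaches a simple group to a simple Lie algebra.

\begin{prop}\label{adjoint}
Let $\fh$ be an absolutely simple Lie algebra in $\Rep(S_t)$, and let $G$ be the identity component of the automorphism group of the $K$-algebra $\fh$. Then $G$ is a simple adjoint group, and $\ad$ identifies $\fh$ with an ideal of $\Lie G$. The action of $S_N$ on $\fh$ comes from an action on $G$ by automorphisms.
\end{prop}

\begin{proof}
By Proposition \ref{smooth}, $\Lie G=\Der(\fh)$. For a derivation $\delta$ and an automorphism $g$ of $\fh$ we have
$$
[\delta,\ad x]=\ad(\delta x),\qquad g(\ad x)g^{-1}=\ad(gx).
$$
So $\ad$ embeds $\fh$ in $\Lie G$ as an ideal with zero centralizer. The embedding is equivariant for $\Aut(\fh)$, which acts on $G$ by conjugation. This proves the last claim.

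A $G$-stable subspace of $\fh$ is stable under $\Lie G$, so it is an ideal. Thus $G$ acts irreducibly on $\fh$ and is reductive. Since $G$ is a closed subgroup of $GL(\fh)$, the weights of $\fh$ generate the character lattice of a maximal torus. Since $\fh\subset\Lie G$, the non-zero weights are roots. Hence $G$ is a direct product of simple adjoint groups $G_i$.

For each $i$ we have $0\ne[\Lie G_i,\fh]\subset\fh\cap\Lie G_i$, so $\fh\subset\Lie G_i$ by simplicity. Therefore there is only one factor.
\end{proof}

\begin{prop}\label{classical}
Let $\fh$ be an absolutely simple Lie algebra in $\Rep(S_t)$ which is not a sum of unit objects. Then for some object $V$ of $\Rep(S_t)$ it is isomorphic to $\fsl(V)$ with $\dim V\ne0$, to $\fpsl(V)$ with $\dim V=0$, to $\fso(V)$, or to $\fsp(V)$.
\end{prop}

\begin{proof}
By Lemma \ref{growth}b), $\dim_K\fh\to\infty$. So the group $G$ of Proposition \ref{adjoint} is $PGL(V)$, $PSO(V)$ or $PSp(V)$, where $M=\dim_KV\to\infty$. We may assume that the type is independent of $n$. As $\fh=[\fh,\fh]$, it is a non-zero ideal of $\slbar(V)$, $\fso(V)$ or $\fsp(V)$, and by Theorem \ref{groups}d) it is the whole of that algebra. It remains to make $V$ into an object of $\Rep(S_t)$. In each case we do so by checking the hypotheses of Proposition \ref{lift}.

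\medskip

$\bullet$ $\fh=\slbar(V)$.

Suppose that a transposition acts on $\fpgl(V)$ by $x\mapsto-x^\dagger$, for a form $\langle\ ,\ \rangle$. Define $u\in GL(V)$ by $\langle v,w\rangle=\langle w,uv\rangle$; then $x^{\dagger\dagger}=uxu^{-1}$. The transposition squares to $1$ and $PGL(V)$ acts faithfully on $\fh$, so $u$ is a scalar. Thus the form is symmetric or skew-symmetric, and the self-adjoint operators form a space of dimension at least $M(M-1)/2$. So the $(-1)$-eigenspace of the transposition on $\fh$ has dimension at least $M(M-1)/2-2$. Since $\dim_K\fh\le M^2$, this contradicts Lemma \ref{growth}c).

Hence $S_N$ acts through a homomorphism to $PGL(V)$, and so it acts on the algebra $\End(V)$. It acts trivially on the scalars and on $\End(V)/\fsl(V)$. Therefore $\End(V)$ is the sum of $\fh$ and at most two trivial modules, and it is bounded. Proposition \ref{lift} makes $V$ an object of $\Rep(S_t)$, compatibly with the action on $\fh$. Its categorical dimension is the class of $M$ in $\prod_{\mathcal F}K_n$. So $\fh=\fpsl(V)$ if $\dim V=0$, and $\fh=\fsl(V)$ otherwise.

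\medskip

$\bullet$ $\fh=\fso(V)$ or $\fsp(V)$.

We first show that the span of the products $xy$, for $x,y\in\fh$, contains $\fsl(V)$. Let the form satisfy $\langle w,v\rangle=\varepsilon\langle v,w\rangle$. Write $v\otimes w$ for the operator $z\mapsto\langle w,z\rangle v$; then $v\otimes w-\varepsilon\,w\otimes v\in\fh$. Suppose that $\langle v,w\rangle=0$. The space $\{v,w\}^\perp$ has dimension greater than $M/2$, so it contains vectors $a,b$ with $\langle a,b\rangle=1$. Then
$$
(v\otimes a-\varepsilon\,a\otimes v)(b\otimes w-\varepsilon\,w\otimes b)=v\otimes w .
$$
We obtain in this way all traceless operators of rank one, and these span $\fsl(V)$.

Each element of $S_N$ acts on $\fh$ as conjugation by an isometry. By what we just showed, only scalars commute with $\fh$, so this isometry is unique up to a scalar. We thus get a homomorphism $S_N\to PGL(V)$, and an action on $\End(V)$. The module $\fsl(V)$ is a subquotient of $\fh\otimes\fh$, so $\End(V)\simeq\fsl(V)\oplus K$ is bounded.

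Proposition \ref{lift} makes $V$ a bounded module, on which $S_N$ acts by scalar multiples of isometries. The form then spans a one-dimensional submodule of $V^*\otimes V^*$, which is trivial by Lemma \ref{growth}b). So the form is a morphism in $\Rep(S_t)$, and $\fh$ is $\fso(V)$ or $\fsp(V)$ in $\Rep(S_t)$.
\end{proof}

\subsection{Classification.}

\begin{thm}[Harman--Kalinov]\label{lie}
Up to isomorphism, the simple Lie algebras in $\Rep(S_t)$ are exactly the algebras
$$
\Ind_{S_{t-j}\times H}^{S_t}(\fh),
$$
where $j\ge0$, the group $H\subset S_j$ acts on $\fh$ by automorphisms, and $\fh$ is one of the following Lie algebras in $\Rep(S_{t-j})$:
\begin{itemize}
\item an exceptional simple complex Lie algebra, regarded as a sum of unit objects;
\item $\fsl(V)$ with $\dim V\ne0$ and $V\not\simeq\one$, or $\fpsl(V)$ with $\dim V=0$ and $V\ne0$;
\item $\fso(V)$ or $\fsp(V)$ for $V\ne0$ with a non-degenerate symmetric or skew-symmetric form, other than $\fso(\one^{\oplus m})$ for $m=1,2,4$.
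\end{itemize}
The algebra determines the triple $(j,H,\fh)$, including the action of $H$, up to conjugacy.
\end{thm}

\begin{proof}
By Proposition \ref{reduce}, it suffices to show that the list consists exactly of the absolutely simple Lie algebras in $\Rep(S_{t-j})$.

A Lie algebra which is a sum of unit objects is an ordinary complex Lie algebra. The symmetric group acts trivially on its terms, so it is absolutely simple if and only if it is simple. By the Killing--Cartan classification, these simple algebras are the exceptional ones and the members of the list for which $V$ is a sum of unit objects.

Every other absolutely simple Lie algebra is on the list by Proposition \ref{classical}. Conversely, if $V$ is not a sum of unit objects, then $\dim_KV\to\infty$ by Lemma \ref{growth}b), and the corresponding members of the list are absolutely simple by Theorem \ref{groups}d).
\end{proof}

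\begin{rem}
The few small $V$ that we exclude are left implicit in \cite{HK}. They give algebras which are zero, abelian, or $\fsl_2\oplus\fsl_2$.
\end{rem}

\begin{thebibliography}{Hum75}

\bibitem[Del07]{Del} P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in: Algebraic Groups and Homogeneous Spaces, Tata Inst. Fund. Res., Mumbai, 2007, 209--273.

\bibitem[ES25]{ES} P.~Etingof and A.~Snowden, \emph{Classification of simple commutative algebras in the Delannoy category}, arXiv:2511.18218.

\bibitem[Eti14]{Et1} P.~Etingof, \emph{Representation theory in complex rank, I}, Transform. Groups 19 (2014), 359--381.

\bibitem[Eti15]{Et2} P.~Etingof, \emph{Semisimple and $G$-equivariant simple algebras over operads}, arXiv:1512.07658.

\bibitem[Har16]{Har} N.~Harman, \emph{Deligne categories as limits in rank and characteristic}, arXiv:1601.03426.

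\bibitem[HK19]{HK} N.~Harman and D.~Kalinov, \emph{Classification of simple algebras in the Deligne category $\Rep(S_t)$}, arXiv:1901.05080.

\bibitem[HaS22]{HaS} N.~Harman and A.~Snowden, \emph{Oligomorphic groups and tensor categories}, arXiv:2204.04526.

\bibitem[HeS14]{HeS} S.~Herpel and D.~I.~Stewart, \emph{On the smoothness of normalisers, the subalgebra structure of modular Lie algebras and the cohomology of small representations}, arXiv:1402.6280.

\bibitem[Hum75]{Hum} J.~E.~Humphreys, \emph{Linear Algebraic Groups}, Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem[Jam78]{Jam} G.~D.~James, \emph{The Representation Theory of the Symmetric Groups}, Lecture Notes in Mathematics 682, Springer, 1978.

\bibitem[Sci15]{Sci} L.~Sciarappa, \emph{Simple commutative algebras in Deligne's categories $\Rep(S_t)$}, arXiv:1506.07565.

\bibitem[Ste61]{Ste} R.~Steinberg, \emph{Automorphisms of classical Lie algebras}, Pacific J. Math. 11 (1961), 1119--1129.

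\end{thebibliography}

\end{document}
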